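\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,array,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Erasing lattice paths in strips from both ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider paths with $n$ up and down steps in a strip of width $k$. Those which start and end in the middle of the strip are as numerous as those which start at the bottom and end anywhere. Bijections were found by Gu and Prodinger and by Dershowitz. We give a simpler one: erase the path point by point from its two ends, and record whether a certain product goes up or down. The rule depends on neither $n$ nor $k$, and its proof rests on a single invariant. It also applies to paths with arbitrary endpoints.
\end{abstract}

\maketitle

\section{Introduction}

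A \emph{path} of length $n$ is a sequence of $n+1$ points with integer heights, in which each point is reached from the previous one by an up step $U$ (height $+1$) or a down step $D$ (height $-1$). A path starting on height $0$ is identified with its word in $U$ and $D$. Among the paths of length $n$ starting on height $0$, let $A_n$ consist of those with final height $0$ or $-1$, and let $B_n$ consist of those with no negative height. For $k\ge0$, we write $A_{n,k}$ for the set of paths in $A_n$ whose heights all lie in
\[
S_k=\Big\{h\in\mathbb Z:\ -\Big\lfloor\frac{k+1}{2}\Big\rfloor\le h\le\Big\lfloor\frac k2\Big\rfloor\Big\},
\]
and $B_{n,k}$ for the set of paths in $B_n$ with no height above $k$. Table \ref{small} lists both sets for $n=4$ and $k=3$.

\begin{table}[h]
\[
\begin{array}{c|ccccc}
A_{4,3}&DUDU&UDUD&UDDU&DUUD&DDUU\\ \hline
B_{4,3}&UDUD&UDUU&UUDU&UUDD&UUUD
\end{array}
\]
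\caption{$A_{4,3}$ and $B_{4,3}$, matched by the bijection of Section 2}\label{small}
\end{table}

Cigler \cite{cigler} gave a proof of
\[
|A_{n,k}|=|B_{n,k}|=\sum_{j\in\mathbb Z}(-1)^j\binom{n}{\big\lfloor\frac{n+(k+2)j}{2}\big\rfloor}
\]
and asked for a simple bijection behind the first equality. For $k=3$, where the count is a Fibonacci number, bijections are due to Prellberg \cite{prellberg} and Prodinger \cite{prodinger}. Gu and Prodinger \cite{gp} settled the general case. They treat the four parities of $(n,k)$ separately, and their construction is recursive in the width, with further subcases.

The simplest earlier bijection we know, and the closest to ours, is that of Dershowitz \cite{dershowitz}, who obtains it within a more general symmetry. He cuts a path of $B_{n,k}$ at its first visit to height $\lfloor k/2\rfloor$, if there is one. He encodes the steps of the initial piece as going toward or away from a line of half-integer height, reverses this code, and attaches it behind the other piece. The inverse map locates the cut by following a window of varying size backward along the path. This bijection depends on $k$.

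Our aim is a simpler bijective proof of the theorem of Gu and Prodinger.

\begin{thm}\label{main}
For all $n,k\ge0$, the sets $A_{n,k}$ and $B_{n,k}$ are related by an explicit bijection.
\end{thm}

We use one map $A_n\to B_n$ for all widths at once, and it treats every step by the same rule. There is no recursion on the width and no cut to recover, and both boundaries of the strip are read off from one invariant.

Some ingredients are borrowed. The shift by $\half$ and the reversed recording of steps occur in \cite{dershowitz}. Advancing the smaller of two ends is the folklore two-pointer scan from programming. Each of the two formulas in Lemma \ref{inv} is a form of the discrete L\'evy correspondence between the maximum of one walk and the absolute value of another; compare \cite{simons}. No outside result is used in the proofs.

Section 2 contains the bijection, the proof of Theorem \ref{main}, and an example. Section 3, which is not needed for Theorem \ref{main}, applies the same rule to paths with other endpoints.

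\section{Main results}

To any path we attach the pair
\[
(a,b)=\big(\text{first height},\ \text{last height}+\half\big).
\]
Given $P\in A_n$, repeat the following until only one point is left. The remaining points always keep their heights.

\begin{quote}
\textbf{Rule.} Erase the first point if $|a|<|b|$, and the last point if $|b|<|a|$. Write $U$ if this increases the product $ab$, and $D$ if it decreases it.
\end{quote}

\noindent The letters are written \emph{from right to left}, and the resulting path is called $\alpha(P)$.

To study the rule, we look at the pairs alone. A \emph{position} is a pair $(a,b)$ with one coordinate in $\mathbb Z$ and the other in $\mathbb Z+\half$, so that $|a|\ne|b|$. A \emph{move} adds $\pm1$ to the coordinate of smaller absolute value. The other coordinate is nonzero, so one of the two moves increases $ab$ and the other decreases it. We label them $U$ and $D$, respectively.

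Fix $n$, and let $e\in\{0,-1\}$ have the parity of $n$. Every path in $A_n$ ends on height $e$. A \emph{run} is a sequence of moves starting at $(0,e+\half)$. Its \emph{word} is the list of its labels from last to first, viewed as a path starting on height $0$. Since each position has exactly one move with each label, every word in $U$ and $D$ belongs to exactly one run. We write $\max Q$ and $\min Q$ for the largest and the smallest height of a path $Q$.

\begin{lem}\label{inv}
If a run with word $Q$ ends at $(a,b)$, then
\begin{equation}\label{eq}
\max Q=|b+a|-\half\qquad\text{and}\qquad\min Q=\half-|b-a|.
\end{equation}
\end{lem}

\begin{proof}
For the empty run, all four sides are $0$. Suppose that \eqref{eq} holds, and make one more move. Neither \eqref{eq} nor the labels change if we swap the two coordinates or negate both, so we may assume $b>|a|$. The move then replaces $a$ by $a'=a+s$, where $s=1$ for $U$ and $s=-1$ for $D$. The new word $Q'$ consists of a point on height $0$ followed by $Q$ raised by $s$. Hence
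\begin{align*}
\max Q'&=\max\{0,\ \max Q+s\}=\max\{0,\ (b+a')-\half\},\\
-\min Q'&=\max\{0,\ -\min Q-s\}=\max\{0,\ (b-a')-\half\}.
\end{align*}
As $b>|a|$, both numbers $t=b\pm a'$ lie in $\{-\half,\half,\tfrac32,\dots\}$. For such $t$ we have $\max\{0,t-\half\}=|t|-\half$, which gives \eqref{eq} for $Q'$.
\end{proof}

Theorem \ref{main} is contained in the next statement.

\begin{thm}\label{alpha}
The map $\alpha$ is a bijection from $A_n$ to $B_n$, and it carries $A_{n,k}$ onto $B_{n,k}$ for every $k\ge0$.
\end{thm}

\begin{proof}
Call a run of $n$ moves \emph{closed} if it ends at a position $(c,c+\half)$. Erasing $P\in A_n$ produces a closed run with word $\alpha(P)$, where $c$ is the height of the surviving point. Conversely, in a closed run $a$ traces a path from $0$ to $c$, and $b-\half$ traces a path from $e$ to $c$. The first path, followed by the second one traversed backward, is the unique path in $A_n$ which produces this run. So $A_n$ corresponds bijectively to the closed runs.

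After any $n$ moves, $b-a-\half\equiv e+n\equiv0\pmod 2$, so $b-a\ne-\half$. A run of $n$ moves is therefore closed exactly when $|b-a|=\half$. By \eqref{eq}, this says that its word has minimum $0$, that is, lies in $B_n$. Thus $\alpha\colon A_n\to B_n$ is a bijection.

It remains to compare the strips. For an integer $h$,
\[
h\in S_k\iff -k-1\le2h\le k\iff|2h+\half|-\half\le k.
\]
By \eqref{eq}, $\max\alpha(P)=|2c+\half|-\half$. So $\alpha(P)\in B_{n,k}$ if and only if $c\in S_k$, and this certainly holds when $P\in A_{n,k}$. Suppose instead that $P$ has a point outside $S_k$. The numbers $|h|$ and $|h+\half|$ are both at most $\frac{k+1}2$ for $h\in S_k$, and both at least $\frac{k+1}2$ for $h\notin S_k$. Hence the rule erases an end outside $S_k$ only if the other end is outside as well. Some point outside $S_k$ therefore always remains, and so $c\notin S_k$.
\end{proof}

As an example, take $P=DUUUDDDDUUD\in A_{11,4}$, drawn on the left in Figure \ref{ex}. Erasing it gives the following run.
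\[
\renewcommand{\arraystretch}{1.3}
\setlength{\arraycolsep}{4pt}
\begin{array}{c|rrrrrrrrrrrr}
a&0&-1&-1&-1&-1&0&1&2&2&2&2&2\\
b&-\frac12&-\frac12&\frac12&-\frac12&-\frac32&-\frac32&-\frac32&-\frac32&-\frac12&\frac12&\frac32&\frac52\\
ab&0&\frac12&-\frac12&\frac12&\frac32&0&-\frac32&-3&-1&1&3&5\\ \hline
\text{label}&&U&D&U&U&D&D&D&U&U&U&U
\end{array}
\]
The last row, read backward, is $\alpha(P)=UUUUDDDUUDU\in B_{11,4}$.

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[scale=0.42]
\foreach \y in {-2,...,2}{
  \draw[gray!60](0,\y)--(11,\y);
  \node[left] at (0,\y){\tiny$\y$};}
\draw[thick](0,0)--(1,-1)--(4,2)--(8,-2)--(10,0)--(11,-1);
\fill (4,2) circle (0.2);
\node at (12.7,0){$\overset{\alpha}{\longmapsto}$};
\begin{scope}[shift={(15.2,-2)}]
\foreach \y in {0,...,4}{
  \draw[gray!60](0,\y)--(11,\y);
  \node[left] at (0,\y){\tiny$\y$};}
\draw[thick](0,0)--(4,4)--(7,1)--(9,3)--(10,2)--(11,3);
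\end{scope}
\end{tikzpicture}
\end{center}
\caption{A path in $A_{11,4}$, with its surviving point marked, and its image in $B_{11,4}$}\label{ex}
\end{figure}

To invert the map, start at $(0,-\half)$ and play the letters of $\alpha(P)$ from right to left as moves. This rebuilds the run. The coordinate $a$ traces $0,-1,0,1,2$, while $b-\half$ traces $-1,0,-1,-2,-1,0,1,2$. Joining these two paths at their final points returns $P$.

\section{Paths with arbitrary endpoints}

The rule makes sense for a path between any two heights, and these heights only restrict where the image ends. The resulting equality of numbers is known; compare \cite[Proposition 1.3]{cigler} and \cite[Theorem 1]{dershowitz}.

\begin{thm}
Let $i,j\in S_k$ with $j-i\equiv n\pmod2$, and put
\[
p=|j+i+\half|-\half,\qquad q=|j-i+\half|-\half.
\]
The rule of Section 2 is a bijection from the paths of length $n$ in $S_k$ which go from height $i$ to height $j$ onto the paths in $B_{n,k}$ whose final height $h$ satisfies $q\le h\le k-p$.
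\end{thm}

\begin{proof}
Let the runs start at $(i,j+\half)$. For a word $Q$ with final height $h$, set
\[
M(Q)=\max\{\max Q,\ h+p\},\qquad m(Q)=\min\{\min Q,\ h-q\}.
\]
For the empty word these equal $p$ and $-q$, which are the right-hand sides of \eqref{eq} at the starting position. Placing a step $s=\pm1$ in front of $Q$ turns them into $\max\{0,M(Q)+s\}$ and $\min\{0,m(Q)+s\}$. So the proof of Lemma \ref{inv} gives \eqref{eq} with $M$ and $m$ in place of $\max$ and $\min$.

Since $j-i+n$ is even, the proof of Theorem \ref{alpha} now applies with the endpoints $i,j$ in place of $0,e$. It matches the paths from $i$ to $j$ with the words having $m(Q)=0$, and shows that the path stays in $S_k$ exactly when $M(Q)\le k$. Together, these two conditions say that $Q\in B_{n,k}$ and $q\le h\le k-p$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{cigler}
J. Cigler, Some remarks and conjectures related to lattice paths in strips along the $x$-axis, arXiv:1501.04750.

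\bibitem{dershowitz}
N. Dershowitz, Between Broadway and the Hudson: A bijection of corridor paths, J. Integer Seq. 24 (2021), Article 21.2.8; arXiv:2006.06516.

\bibitem{gp}
N.S.S. Gu and H. Prodinger, Combinatorics on lattice paths in strips, arXiv:2004.00684.

\bibitem{prellberg}
T. Prellberg, Answer to a question of J. Cigler, MathOverflow, 2015; described in \cite[Section 1.1]{cigler}.

\bibitem{prodinger}
H. Prodinger, Height restricted lattice paths, Elenas, and bijections, arXiv:1601.00230.

\bibitem{simons}
G. Simons, A discrete analogue and elementary derivation of ``L\'evy's equivalence'' for Brownian motion, Statist. Probab. Lett. 1 (1983), 203--206.

\end{thebibliography}

\end{document}
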